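\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\Pol}{\mathscr P}
\newcommand{\B}{\mathcal B}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Sharp bounds for horizontally polynomial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

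\begin{abstract}
Let $S$ be a bracket generating family of smooth vector fields on a connected $n$-manifold. We study the distributions $f$ such that $X^kf=0$ for every $X\in S$.

First, we prove that they are smooth and form a space of dimension at most $k^n$. The bound is optimal for all $k$ and $n$. On Lie groups it sharpens a finiteness theorem of Antonelli and Le Donne.

Second, on a connected nilpotent Lie group we prove the optimal bound $(k-1)Q$ for their degree, where $Q$ is the homogeneous dimension of the associated Carnot group.

Finally, for $k\geq2$ we determine all the cases in which the dimension is $k^n$. They come from the full flag varieties of split real semisimple groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A function on $\R^n$ that is a polynomial of degree less than $k$ in each variable separately depends on $k^n$ parameters. In subRiemannian geometry one may replace the coordinate directions with a family of vector fields that spans the tangent space only after taking brackets. The family can have just two members, however large $n$ is, so that far fewer equations are imposed. In this paper we show that the number of parameters still cannot exceed $k^n$.

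Let $M$ be a connected smooth manifold of dimension $n\geq1$, and let $S$ be a family of smooth vector fields on $M$. We assume that $S$ is \emph{bracket generating}: its elements and their iterated brackets span every tangent space. Following \cite{AL}, we call a distribution $f$ on $M$ \emph{$S$-polynomial} if each $X\in S$ has a power that annihilates $f$. For $k\geq1$ we set
\[
\Pol_k(M,S):=\{f\in\mathcal D'(M): X^kf=0\text{ for all }X\in S\}.
\]
Let $D_x^j\subseteq T_xM$ be spanned by the brackets of length at most $j$, with $D^0_x=0$, and let $Q(x):=\sum_{j\geq1}j\dim(D^j_x/D^{j-1}_x)$.

When $M$ is a Lie group and $S$ consists of left-invariant fields, Antonelli and Le Donne proved that $S$-polynomial distributions are analytic and that $\Pol_k(M,S)$ is finite-dimensional \cite[Theorem 1.1]{AL}. Their argument uses jets of order $2n(k-1)$, and so it bounds the dimension by $\binom{2n(k-1)+n}{n}$. Our first result gives the optimal bound and requires no group structure; see Section \ref{sec:proof1} for the proof.

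\begin{theorem}\label{thm:dim}
Let $S$ be a bracket generating family of smooth vector fields on a connected $n$-manifold $M$. Every $S$-polynomial distribution is represented by a smooth function, and for every $k\geq1$
\[
\dim\Pol_k(M,S)\leq k^n .
\]
Moreover, let $f\in\Pol_k(M,S)$ and $x\in M$. If $X_1\cdots X_rf(x)=0$ for all $0\leq r\leq(k-1)Q(x)$ and all $X_1,\dots,X_r\in S$, then $f=0$.
\end{theorem}

On a connected nilpotent Lie group, $S$-polynomial functions are polynomials in exponential coordinates \cite[Theorem 1.3]{AL}. For a Carnot group of step $s$, the constants in that proof bound the degree by $(k-1)(1+s+\dots+s^{2n-1})$. In Section \ref{sec:groups} we prove the following bound, which is at most $(k-1)sn$. Here $\g^1:=\g$ and $\g^{j+1}:=[\g,\g^j]$.

\begin{theorem}\label{thm:deg}
Let $\G$ be a connected nilpotent Lie group, let $S$ Lie generate its Lie algebra $\g$, and let $Q:=\sum_{j\geq1}j\dim(\g^j/\g^{j+1})$. If $f\in\Pol_k(\G,S)$, then $f\circ\exp$ is a polynomial of degree at most $(k-1)Q$, and $Y_1\cdots Y_{(k-1)Q+1}f=0$ for all $Y_i\in\g$.
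\end{theorem}

All these bounds are attained on $\R^n$. In Section \ref{sec:carnot} we find all the Carnot groups on which they are attained.

\begin{theorem}\label{thm:carnot}
Let $\G$ be a Carnot group of dimension $n$ and homogeneous dimension $Q$, and let $S$ be a spanning subset of the first layer of $\g$. The following are equivalent.
\begin{enumerate}
\item $\dim\Pol_k(\G,S)=k^n$ for all $k\geq1$.
\item $\dim\Pol_k(\G,S)=k^n$ for some $k\geq2$.
\item For some $k\geq2$, $\Pol_k(\G,S)$ contains a polynomial of homogeneous degree $(k-1)Q$.
\item $\g$ is isomorphic to the nilradical of a Borel subalgebra of a split real semisimple Lie algebra, in such a way that each element of $S$ is a multiple of a Chevalley generator.
\end{enumerate}
\end{theorem}

The groups in (4) are big cells of flag varieties, and this leads to the general classification. Let $\B$ be the full flag variety of a split real semisimple group. Each simple root gives a $\mathbb P^1$-fibration of $\B$, whose fibres we call \emph{lines}. Let $L$ be the line bundle that has degree one on every line. For a nonzero real section $\sigma$ of $L$, put $\B_\sigma:=\B(\R)\setminus\{\sigma=0\}$. A line that meets $\B_\sigma$ does so in a real projective line minus one point, that is, in an affine line. The next statement is proved in Section \ref{sec:equality}.

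\begin{theorem}\label{thm:equality}
Let $M$ and $S$ be as in Theorem \ref{thm:dim}, and let $k\geq2$. Then $\dim\Pol_k(M,S)=k^n$ if and only if there are $\B$ and $\sigma$ as above and a local diffeomorphism $\phi:M\to\B_\sigma$ that maps every nonconstant integral curve of every $X\in S$ to an affinely parametrized arc of a line. In this case, for every $\ell\geq1$,
\[
\Pol_\ell(M,S)=\{(\xi/\sigma^{\ell-1})\circ\phi:\ \xi\in H^0(\B,L^{\ell-1})\}.
\]
\end{theorem}

We also answer a question from the introduction of \cite{AL}. The answer, given in Section \ref{sec:groups}, uses finite-dimensionality but not the sharp bound. See \cite{AS} for the analogous problem for difference operators.

\begin{proposition}\label{prop:question}
On a connected Lie group, every $\g$-polynomial distribution $f$ is polynomial: there is $N$ such that $Y_1\cdots Y_Nf=0$ for all $Y_i\in\g$.
\end{proposition}

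Let us compare with other work. Horizontally affine functions on Carnot groups of step two are described in \cite{LDMR}. The prolongation methods of \cite{BCEG,Neu} bound the solution space of an overdetermined system by the dimension of an irreducible representation, when the manifold carries the structure underlying a parabolic geometry. They cover the situation in which the tangent cone is everywhere as in Theorem \ref{thm:carnot}(4). The point of Theorem \ref{thm:dim} is that no other tangent cone allows more solutions.

We now outline the proofs. Taking the lowest terms of Taylor series reduces Theorem \ref{thm:dim} to homogeneous polynomial vector fields, which we then reduce modulo a prime $p$. If $d(k)$ is the dimension of the resulting solution space and $q$ is a power of $p$, the Frobenius map gives
\[
d(q)\,d(k)\leq d(qk)\leq q^nd(k).
\]
Since $d(k)/k^n$ has a positive limit, letting $q\to\infty$ in the first inequality gives $d(k)\leq k^n$. In the case of equality, we show that one can pass to the point at infinity of the flow lines of each generator and obtain a new system of the same kind. These operations act as reflections on the degrees of the coordinates, and they generate a finite Weyl group.

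Some of these ideas have precedents. The inequalities above are modelled on Steinberg's tensor product theorem and the Andersen--Haboush identity for flag varieties \cite[II.3]{Jan}. Linear systems are compared with Frobenius powers of a maximal ideal in \cite{MS,Pan}. Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski \cite{OSWW} obtain a finite Weyl group from the $\mathbb P^1$-fibrations of a Fano manifold, and our use of reflections also resembles that of \cite{Hec}. In our setting no compactification is given in advance.

The paper is organized as follows. Section \ref{sec:prel} collects the preliminaries. Section \ref{sec:bounds} contains the upper bounds. Sections \ref{sec:carnot} and \ref{sec:equality} treat the case of equality, on Carnot groups and on manifolds respectively. Appendix \ref{sec:examples} gives examples.

\section{Preliminaries}\label{sec:prel}

\subsection{Systems and reduction modulo $p$}
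Let $F$ be $\R$ or $\Fp$, let $R=F[x_1,\dots,x_n]$, and let $\m=(x_1,\dots,x_n)$. A \emph{flow} on $R$ is an $F$-algebra homomorphism
\[
R\to R[\tau],\qquad f\mapsto\sum_{j\geq0}\tau^jX^{(j)}f,\qquad X^{(0)}=\mathrm{id}.
\]
The operator $X:=X^{(1)}$ is a derivation, and we use the same letter for the flow. Over $\R$ we only consider flows with $X^{(j)}=X^j/j!$, where $X$ is a locally nilpotent derivation.

\begin{definition}[Systems]
A \emph{system} is a ring $R$ as above with flows $X_1,\dots,X_m$. We write
\[
P_k:=\{f\in R: X_i^{(j)}f=0\text{ for all $i$ and all }j\geq k\},\qquad d(k):=\dim P_k.
\]
The system is \emph{homogeneous} if the variables have positive integer weights $w_l$ for which each $X_i^{(j)}$ is homogeneous of degree $-j$, and the iterated brackets of the $X_i$ span the tangent space at the origin. In this case $Q:=w_1+\dots+w_n$, and degrees are weighted unless we say otherwise.
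\end{definition}

We have $P_kP_\ell\subseteq P_{k+\ell-1}$. In a homogeneous system, $P_k$ is graded and contains all polynomials of degree less than $k$. If $F=\Fp$ and $q$ is a power of $p$, then for $g,c\in R$
\begin{equation}\label{eq:leibniz}
X^{(qj)}(gc^q)=\sum_{l=0}^jX^{(q(j-l))}g\cdot(X^{(l)}c)^q ,
\end{equation}
because a flow is a ring homomorphism. For a subspace $V\subseteq R$ we write $V^{[q]}:=\{c^q:c\in V\}$, which is a subspace of the same dimension. We also put $\m^{[q]}:=(x_1^q,\dots,x_n^q)$ and $B_q:=\{0,\dots,q-1\}^n$.

Given a real system, let $A\subseteq\R$ be a finitely generated ring that contains the coefficients of all the $X_i^{(j)}x_l$. Each homomorphism $A\to\Fp$ gives a system over $\Fp$, called a \emph{reduction}. Such homomorphisms exist for some $p$, because the residue fields of $A$ at maximal ideals are finite. We say that a property holds for a \emph{general reduction} if, for some $A$, it holds for all homomorphisms from $A$ to all the fields $\Fp$. By enlarging $A$ we can impose finitely many such properties together, make $p$ large, and keep finitely many given real numbers nonzero.

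In particular, a general reduction of a homogeneous system is homogeneous. Each graded piece of $P_k$ is the kernel of a matrix with entries in $A$, so \emph{its dimension does not decrease under reduction}.

\subsection{Nilpotent approximation}\label{sec:nilp}
We use the following facts from \cite[Sections 4 and 5]{Bel}. Let $X_1,\dots,X_m$ be smooth vector fields that are bracket generating at $x$. There are \emph{privileged coordinates} centred at $x$, with weights whose sum is $Q(x)$, that have two properties.

First, the Taylor series of $X_i$ is $\hat X_i$ plus terms of degree at least $0$, and $\hat X_1,\dots,\hat X_m$ form a homogeneous real system. Second, if a smooth function $f$ is not flat at $x$, let its \emph{initial form} $\hat f$ be the lowest nonzero homogeneous part of its Taylor series. Then $\deg\hat f$ is the least $r$ for which some $X_{i_1}\cdots X_{i_r}f(x)$ is nonzero.

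The point $x$ is \emph{regular} if the dimensions of the spaces $D^j$ are constant near $x$. Regular points are dense in the open set where the fields are bracket generating. At a regular point, the $\hat X_i$ are left-invariant fields on an $n$-dimensional Carnot group, and they span its first layer.

\subsection{Flag varieties}\label{sec:flag}
Let $\B$ and $L$ be as in the introduction, with $n=\dim\B$; see \cite[Part II]{Jan}. The bundle $L$ is ample and is the product of the fundamental line bundles. By the Borel--Weil theorem, $H^0(\B,L^j)$ is irreducible with highest weight $j\rho$, where $2\rho$ is the sum of the positive roots. Hence the product of sections $H^0(\B,L^i)\otimes H^0(\B,L^j)\to H^0(\B,L^{i+j})$ is onto. By Weyl's formula, $\dim H^0(\B,L^j)=(j+1)^n$.

If $\xi\in H^0(\B,L^j)$, then $\xi/\sigma^j$ is a polynomial of degree at most $j$ on each affine line of $\B_\sigma$.

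Let $\G$ be the unipotent radical of a real Borel subgroup, and let $\sigma_0$ be a nonzero $\G$-invariant section of $L$. Then $\B_{\sigma_0}$ is the big cell. It is identified with $\G$, and its affine lines are the integral curves of the Chevalley generators.

\section{The upper bounds}\label{sec:bounds}

In Section \ref{sec:hom} we bound the dimension and the degree for homogeneous systems. We transfer the bounds to manifolds in Section \ref{sec:proof1}, and to nilpotent groups in Section \ref{sec:groups}.

\subsection{Homogeneous systems}\label{sec:hom}

\begin{lemma}\label{lem:frob}
Consider a homogeneous system over $\Fp$, and let $q$ be a power of $p$.
\begin{enumerate}
\item $P_1$ consists of the constants, and the map $P_q\to R/\m^{[q]}$ is injective.
\item For every $k\geq1$, multiplication embeds $P_q\otimes P_k^{[q]}$ in $P_{qk}$, and
\begin{equation}\label{eq:frob}
d(q)\,d(k)\leq d(qk)\leq q^nd(k).
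\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
An element $c\in P_1$ is killed by all brackets of the $X_i$. Among these there are $n$ whose coefficient matrix has nonzero determinant, so all partial derivatives of $c$ vanish. Thus $c=b^p$, and $b\in P_1$ by \eqref{eq:leibniz}. By induction on the degree, $c$ is constant.

Every $f\in R$ can be written uniquely as $f=\sum_{\alpha\in B_q}x^\alpha c_\alpha^q$. For $\alpha\in B_q$, define the \emph{level} of the monomial $x^{\alpha+q\gamma}$ to be $\deg x^\gamma$. Multiplication by a monomial does not decrease the level.

Let $0\neq f\in P_{qk}$, and let $e$ be the least level of its monomials. Its part of level $e$ is $\sum x^\alpha\bar c_\alpha^{\,q}$, where $\bar c_\alpha$ is the part of $c_\alpha$ of degree $e$. For $X\in\{X_1,\dots,X_m\}$ and $j\geq k$, formula \eqref{eq:leibniz} gives
\[
0=X^{(qj)}f=\sum_\alpha x^\alpha(X^{(j)}c_\alpha)^q+\sum_\alpha\sum_{l<j}X^{(q(j-l))}(x^\alpha)\,(X^{(l)}c_\alpha)^q .
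\]
All monomials in the double sum have level greater than $e-j$. Taking the part of level $e-j$, we get $X^{(j)}\bar c_\alpha=0$. Hence $\bar c_\alpha\in P_k$ for every $\alpha$.

The graded space associated with the filtration of $P_{qk}$ by level therefore embeds in $\bigoplus_\alpha x^\alpha P_k^{[q]}$. This is the second inequality in \eqref{eq:frob}. For $k=1$ the $\bar c_\alpha$ are constants, so $e=0$, that is, $f\notin\m^{[q]}$. This proves (1).

Let $f_1,\dots,f_N$ be a basis of $P_q$. By (1), their parts $\bar f_i$ of level $0$ are linearly independent. Let $c_1,\dots,c_N\in R$ be not all zero, let $e$ be the least degree of a monomial occurring in them, and let $\bar c_i$ be their parts of degree $e$. The part of level $e$ of $\sum f_ic_i^q$ is $\sum\bar f_i\bar c_i^{\,q}$, which is nonzero. So multiplication is injective on $P_q\otimes P_k^{[q]}$. Along each flow, its image has degree in $\tau$ at most $q-1+q(k-1)=qk-1$. This completes (2).
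\end{proof}

We need a counting theorem for semigroups, which goes back to Okounkov; see \cite[Proposition 2.1]{LM}. Let $\Gamma\subseteq\N^n\times\N$ be a semigroup, and put $\Gamma_a:=\{v:(v,a)\in\Gamma\}$. Suppose that $\Gamma_0=\{0\}$, that $\Gamma$ generates $\Z^{n+1}$ as a group, and that $\Gamma$ lies in a semigroup generated by finitely many vectors $(v,1)\in\N^{n+1}$. Then $\#\Gamma_a/a^n$ has a finite limit as $a\to\infty$.

\begin{proposition}\label{prop:hom}
In a homogeneous system over $\R$ or $\Fp$, the elements of $P_k$ have degree at most $(k-1)Q$, and $d(k)\leq k^n$. Over $\Fp$, the limit $\kappa:=\lim_{k\to\infty}d(k)/k^n$ exists, and
\begin{equation}\label{eq:kappa}
0<\kappa\leq d(k)/k^n\leq1\qquad\text{for all }k\geq1.
\end{equation}
\end{proposition}

\begin{proof}
By passing to a general reduction, it suffices to work over $\Fp$.

The degree bound is clear for $k=1$. Let $k\geq2$, and let $0\neq f\in P_k$ be homogeneous. For $N:=\lfloor(q-1)/(k-1)\rfloor$ we have $f^N\in P_q$, so $f^N\notin\m^{[q]}$. Thus $N\deg f\leq(q-1)Q$. Letting $q\to\infty$ gives $\deg f\leq(k-1)Q$.

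Let $\Gamma_a$ be the set of leading exponents, in the lexicographic order, of the nonzero elements of $P_{a+1}$. Then $\#\Gamma_a=d(a+1)$ and $\Gamma_0=\{0\}$. These sets form a semigroup $\Gamma$, because $P_{a+1}P_{b+1}\subseteq P_{a+b+1}$. By the degree bound, $\Gamma$ lies in the semigroup generated by the vectors $(v,1)$ with $v\in\{0,\dots,Q\}^n$. It generates $\Z^{n+1}$, because $1\in P_2$ and $x_l\in P_{w_l+1}$. Hence $\kappa$ exists and is finite. It is positive because $P_k$ contains all polynomials of degree less than $k$.

Finally, divide \eqref{eq:frob} by $q^n$ and let $q\to\infty$. We obtain $\kappa\,d(k)\leq\kappa k^n\leq d(k)$, which is \eqref{eq:kappa}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dim}}\label{sec:proof1}
We write $e^{tX}$ for the local flow of a vector field $X$. If $X^kf=0$, then the $k$-th derivative in $t$ of $f\circ e^{tX}$ vanishes. So, in the sense of distributions and where the flow is defined,
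\begin{equation}\label{eq:taylor}
f\circ e^{tX}=\sum_{j<k}\frac{t^j}{j!}X^jf .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $f$ be $S$-polynomial and let $x_0\in M$. Choose a finite subfamily of $S$ that is bracket generating at $x_0$, and an exponent $k$ that works for all its members. We use a standard step in the proof of the Chow--Rashevskii theorem \cite[Lemma 3.33]{ABB}. There are an arbitrarily small $\hat t\in\R^n$ and members $X_1,\dots,X_n$ of the subfamily such that, with $\Psi_t:=e^{t_nX_n}\circ\dots\circ e^{t_1X_1}$, the map $t\mapsto\Psi_t(x_0)$ has invertible differential at $\hat t$.

Choose $\chi_i\in C_c^\infty(\R)$, supported in a small interval around $\hat t_i$, with $\int\chi_i=1$ and $\int t^j\chi_i(t)\,dt=0$ for $0<j<k$. This is possible because the monomials are linearly independent on every interval. Applying \eqref{eq:taylor} $n$ times, we get near $x_0$
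\[
f=\int\chi_1(t_1)\cdots\chi_n(t_n)\,f\circ\Psi_t\,dt .
\]
The change of variables $y=\Psi_t(x)$ shows that the operator on the right has a smooth kernel, compactly supported in $y$. Hence $f$ is smooth near $x_0$.

Now let $f\in\Pol_k(M,S)$. By \eqref{eq:taylor}, the set of points at which $f$ is flat is invariant under the flows of $S$. By the Chow--Rashevskii theorem, a nonzero $f$ is therefore nowhere flat.

Fix $x\in M$ and a finite subfamily $X_1,\dots,X_m$ of $S$ that gives the same spaces $D^j_x$ as $S$. If $f\neq0$, the part of degree $\deg\hat f-k$ of the equation $X_i^kf=0$ reads $\hat X_i^k\hat f=0$. So the initial forms lie in the space $P_k$ of the nilpotent approximation. Filtering by the degree of the initial form, we get $\dim\Pol_k(M,S)\leq d(k)$. Proposition \ref{prop:hom} gives $d(k)\leq k^n$ and $\deg\hat f\leq(k-1)Q(x)$, which are the remaining assertions.
\end{proof}

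\subsection{Proofs of Theorem \ref{thm:deg} and Proposition \ref{prop:question}}\label{sec:groups}

\begin{proof}[Proof of Theorem \ref{thm:deg}]
We may assume that $\G$ is simply connected, that $S$ is finite, and that $f\neq0$. By \cite[Theorem 1.3]{AL}, $f$ is a polynomial in exponential coordinates. Choose a basis of $\g$ adapted to the lower central series, and give weight $j$ to the coordinates that correspond to $\g^j/\g^{j+1}$.

By the Baker--Campbell--Hausdorff formula, each $Y\in\g$ is the sum of a field $\bar Y$ of degree $-1$ and of fields of degree at most $-2$. Here $\bar Y$ is the left-invariant field given by the class of $Y$ in $\g/\g^2$, on the Carnot group with Lie algebra $\bigoplus_j\g^j/\g^{j+1}$. The fields $\bar X$, for $X\in S$, generate this algebra, so they form a homogeneous system.

The top homogeneous part of $f$ is killed by every $\bar X^k$. By Proposition \ref{prop:hom}, $f$ has weighted degree at most $(k-1)Q$. Since each $Y\in\g$ lowers the weighted degree, both assertions follow.
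\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:question}]
The function $f$ is smooth, and the closed sets $\{X\in\g:X^kf=0\}$ cover $\g$. By Baire's theorem one of them has an interior point. Since $X\mapsto X^kf(g)$ is a polynomial for each $g\in\G$, that set is all of $\g$. So $f\in\Pol_k(\G,\g)$ for some $k$.

This finite-dimensional space is invariant under the right translations $R_g$, because $X(h\circ R_g)=((\mathrm{Ad}_{g^{-1}}X)h)\circ R_g$. Hence $\g$ acts on it, and it acts by nilpotent operators. By Engel's theorem, every product of $k^n$ of these operators is zero.
\end{proof}

\section{The case of equality in Carnot groups}\label{sec:carnot}

In Section \ref{sec:one} we show that, in positive characteristic, equality for one $k\geq2$ implies equality for $k=p$. In Section \ref{sec:refl} we use this to construct a root system when there is a grading by $\Z^m$. In Section \ref{sec:proof3} we remove the grading assumption by a degeneration.

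\subsection{Propagation of equality}\label{sec:one}

\begin{proposition}\label{prop:one}
If a homogeneous system over $\Fp$ has $d(k)=k^n$ for some $k\geq2$, then $d(\ell)=\ell^n$ for all $\ell\geq1$.
\end{proposition}

\begin{proof}
By \eqref{eq:kappa}, it suffices to prove that $\kappa=1$. Put $N:=2Q$, and let $q\geq N$ be a power of $p$. Let $E\subseteq E'$ be the images of $P_q$ and $P_{qk}$ in $R/\m^{[q]}$, which has the basis $\{x^\alpha\}_{\alpha\in B_q}$. Let $T\subseteq T'\subseteq B_q$ be their sets of leading exponents in the lexicographic order. Then $0\in T$ and $\#T=d(q)$. The subspace $P_q\otimes P_k^{[q]}$ of $P_{qk}$ has image $E$, so
\begin{equation}\label{eq:TT}
\#(T'\setminus T)=\dim E'/E\leq d(qk)-d(q)d(k).
\end{equation}
If $\deg x^\gamma\leq q$, then $x^\gamma P_q\subseteq P_{2q}\subseteq P_{qk}$. For such $\gamma$, if $\alpha\in T$ and $\alpha+\gamma\in B_q$, it follows that $\alpha+\gamma\in T'$.

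Given $y\in B_q\setminus T$, consider the points $y^j:=\lfloor jy/N\rfloor\in B_q$ for $0\leq j\leq N$, with integer parts taken in each coordinate. The difference $\gamma$ of two consecutive points has entries between $0$ and $q/N+1$, so $\deg x^\gamma\leq q/2+Q\leq q$. Since $y^0\in T$ and $y^N\notin T$, there is $j\geq1$ with $y^j\in T'\setminus T$. Given $j$ and $y^j$, there are at most $N^n$ possibilities for $y$. Hence
\[
q^n-d(q)\leq N^{n+1}\,\#(T'\setminus T).
\]
Combine this with \eqref{eq:TT}, divide by $q^n$, and let $q\to\infty$. We get $1-\kappa\leq N^{n+1}\kappa\,(k^n-d(k))=0$.
\end{proof}

\subsection{Reflections}\label{sec:refl}
The systems in this subsection need not be homogeneous.

\begin{definition}[Full and normalized systems]
A real system is \emph{full} if, in a general reduction, $P_p$ generates $R$ as a module over the subring $R^{[p]}$. It is \emph{normalized} if among the variables there are $t_1,\dots,t_m$ with $X_it_j=\delta_{ij}$.
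\end{definition}

\begin{lemma}\label{lem:zero}
Let $X$ be one of the derivations of a full system. Suppose that among the polynomials $Xx_1,\dots,Xx_n$ there is a power of a variable $u$, and there is one that is not divisible by $u$. Then $X$ does not vanish at the origin.
\end{lemma}

\begin{proof}
Suppose that it does, and pass to a general reduction with $p\geq n$. The ideal $I:=(Xx_1,\dots,Xx_n)$ lies in $\m$, and by the hypothesis it has height at least $2$. Let $J:=((Xx_1)^p,\dots,(Xx_n)^p)$.

For $f\in P_p$ and $c\in R$, formula \eqref{eq:leibniz} gives $X^{(p)}(fc^p)=f(Xc)^p\in J$. By fullness, $X^{(p)}R\subseteq J$. The operators with values in $J$ are stable under commutators with multiplication operators, and
\[
[X^{(j)},g]=(Xg)\,X^{(j-1)}+\sum_{l=2}^j(X^{(l)}g)\,X^{(j-l)}\qquad(g\in R).
\]
So the $p$-fold commutator of $X^{(p)}$ with $g_1,\dots,g_p$ is multiplication by $Xg_1\cdots Xg_p$, and this product lies in $J$. Thus $I^p=J$, and $\dim I^p/\m I^p\leq n$.

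On the other hand, the Krull dimension of $\bigoplus_jI^j/\m I^j$ is at least the height of $I$ \cite[Corollary 8.3.9]{HS}. By Noether normalization, this ring contains two algebraically independent elements of degree one. So $\dim I^p/\m I^p\geq p+1>n$, a contradiction.
\end{proof}

Consider a normalized real system. Fix $i$ and write $t:=t_i$. Replace each variable $x_l\neq t$ by $x_l':=\sum_r(-t)^rX_i^{(r)}x_l$. This polynomial change of variables fixes the origin and the $t_j$. It gives $R=R'[t]$ and $X_i=\partial_t$, where $R'=\ker X_i$ is the polynomial ring in the $x'_l$. For $j\neq i$ we have $X_jt=0$, and so
\[
X_j=\sum_{r=0}^{a_{ij}}t^rY_{jr},\qquad a_{ij}:=\max\{r:(\ad X_i)^rX_j\neq0\},
\]
where the $Y_{jr}$ are derivations of $R'$. Here $Y_{ja_{ij}}\neq0$ by definition, and $Y_{j0}\neq0$ because $X_jt_j=1$.

\begin{definition}[Reflected system]
Put $u:=1/t$. The \emph{reflection at $i$} is the ring $R^*:=R'[u]$ with the derivations
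\[
X_i^*:=\partial_u,\qquad X_j^*:=u^{a_{ij}}X_j=\sum_{r=0}^{a_{ij}}u^{a_{ij}-r}Y_{jr}\quad(j\neq i).
\]
\end{definition}

Since $X_ju=0$, we have $X_j^{*(r)}=u^{ra_{ij}}X_j^{(r)}$ on $R'[t,t^{-1}]$. In particular these derivations are locally nilpotent, and they form a real system.

\begin{lemma}\label{lem:refl}
If a normalized system is full, then its reflection at $i$ is full. Moreover, for $j\neq i$, neither $X_j^*$ nor $(\ad X_i)^{a_{ij}}X_j$ vanishes at the origin of its system.
\end{lemma}

\begin{proof}
In a general reduction put $H:=\bigoplus_{l<p}t^lR'$ and $H^*:=\bigoplus_{l<p}u^lR'$. We have $P_p\subseteq H$ and $R=\bigoplus_{r\geq0}t^{pr}H$. So $P_p$ generates $R$ over $R^{[p]}$ if and only if it generates $H$ over $R'^{[p]}$. The same holds for $P_p^*$, $R^*$ and $H^*$. Multiplication by $u^{p-1}$ maps $H$ onto $H^*$, and it maps $P_p$ into $P_p^*$. Hence the reflected system is full.

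Now $X_j^*t_j=u^{a_{ij}}$. Since $Y_{ja_{ij}}\neq0$, some $X_j^*x_l'$ is not divisible by $u$. By Lemma \ref{lem:zero}, $X_j^*$ does not vanish at the origin. Its value there is that of $Y_{ja_{ij}}$, and $(\ad X_i)^{a_{ij}}X_j=a_{ij}!\,Y_{ja_{ij}}$.
\end{proof}

Let $e_1,\dots,e_m$ be the standard basis of $\Z^m$. We call a real system \emph{multigraded} if the following hold: the variables have degrees in $\Z^m$; each $X_j$ has degree $-e_j$ and is nonzero at the origin; and the iterated brackets span the tangent space at the origin.

A derivation $Z$ of degree $-\beta$ can have $Zx_l(0)\neq0$ only if $\deg x_l=\beta$. So in a multigraded system all variables have degrees in $\N^m\setminus\{0\}$. Also, for each $j$ there is a variable $t_j$ of degree $e_j$ with $X_jt_j(0)\neq0$. For degree reasons $X_jt_j$ is constant, and $X_it_j=0$ for $i\neq j$. After rescaling the $t_j$, the system is therefore normalized.

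\begin{proposition}\label{prop:roots}
Consider a full multigraded system in $n$ variables. The matrix $C$ with entries $C_{ii}=2$ and $C_{ij}=-a_{ij}$ for $i\neq j$ is the Cartan matrix of a root system with at most $n$ positive roots.
\end{proposition}

\begin{proof}
Define linear involutions $r_i$ of $\Z^m$ by $r_i(e_j):=e_j-C_{ij}e_i$. We claim that the reflection at $i$ is again multigraded, with the same matrix $C$, once all degrees are transformed by $r_i$.

The variable $x'_l$ has the same degree as $x_l$, and $u$ has degree $-e_i$. The derivations $X_i^*$ and $X_j^*$ have degrees $e_i$ and $-e_j-a_{ij}e_i$, which $r_i$ maps to $-e_i$ and $-e_j$. By Lemma \ref{lem:refl}, none of them vanishes at the origin.

The Lie algebra generated by the original fields is spanned by $\partial_t$ and by the algebra generated by the $(\ad\partial_t)^rX_j$, $j\neq i$. The restriction of the latter algebra to $t=0$ is generated by the $Y_{jr}$. The same description holds for the reflected fields, with $u$ in place of $t$. So their brackets also span the tangent space at the origin.

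Next we compare the integers $a^*_{jl}$ of the reflected system with the $a_{jl}$. For $j,l\neq i$ they are equal, because $X_j$ and $X_l$ kill $u$. Also $a^*_{ij}=a_{ij}$, because $Y_{j0}\neq0$. Put $a:=a_{ij}$. From $X_i^*=-u^{-2}X_i$ we get
\begin{gather*}
[X_j^*,X_i^*]=-au^{a-1}X_j-u^{a-2}[X_j,X_i],\\
(\ad X_j^*)^rX_i^*=-u^{ra-2}(\ad X_j)^rX_i\qquad(r\geq2).
\end{gather*}
In both systems the integer with indices $ji$ vanishes exactly when the one with indices $ij$ does. Hence $a^*_{ji}=a_{ji}$, and the claim is proved.

By the claim and Lemma \ref{lem:refl}, we can perform any sequence of reflections. Let $\Sigma:=\{\pm\deg x_l:1\leq l\leq n\}$, and let $W$ be the group generated by the $r_i$. Reflection at $i$ replaces $\Sigma$ by $r_i\Sigma$. In every multigraded system this set contains $e_1,\dots,e_m$. Thus $e_j\in w\Sigma$ for all $w\in W$ and all $j$. It follows that $\Delta:=W\{e_1,\dots,e_m\}$ is contained in $\Sigma$, so $\#\Delta\leq2n$.

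The group $W$ permutes the finite spanning set $\Delta$. So it is finite and preserves an inner product, for which $C_{ij}=2(e_i,e_j)/(e_i,e_i)$. Hence $C$ is a Cartan matrix of finite type, and $\Delta$ is its root system.
\end{proof}

\subsection{Proof of Theorem \ref{thm:carnot}}\label{sec:proof3}
We work in exponential coordinates. By Theorem \ref{thm:deg}, $\Pol_k(\G,S)$ is a graded space of polynomials. Every finite subset of $S$ that spans the first layer is a homogeneous system. Consider the following condition.
\begin{itemize}
\item[$(*)$] For each such subset, a general reduction satisfies $d(p)=p^n$.
\end{itemize}
The implication (1)$\Rightarrow$(2) is trivial. We prove that (4) implies (1) and (3), that each of (2) and (3) implies $(*)$, and that $(*)$ implies (4).

\begin{proof}[Proof that (4) implies (1) and (3)]
By Section \ref{sec:flag}, the functions $\xi/\sigma_0^{k-1}$ with $\xi\in H^0(\B,L^{k-1})$ form a subspace of $\Pol_k(\G,S)$ of dimension $k^n$. By Theorem \ref{thm:dim} it is the whole space. The two extreme weights of $H^0(\B,L^{k-1})$ differ by $2(k-1)\rho$. The height of this vector is $(k-1)Q$, since $Q$ is the sum of the heights of the positive roots. So the extreme weight vector opposite to $\sigma_0^{k-1}$ gives a function of homogeneous degree $(k-1)Q$.
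\end{proof}

\begin{proof}[Proof that each of (2) and (3) implies $(*)$]
If (2) holds, a general reduction has $d(k)\geq k^n$. Propositions \ref{prop:hom} and \ref{prop:one} then give $(*)$.

Assume (3), and let $0\neq f\in\Pol_k(\G,S)$ be homogeneous of degree $(k-1)Q$. Take a general reduction in which $f$ is nonzero, the group law is defined, and $p\nmid k-1$. Choose a power $q>1$ of $p$ such that $k-1$ divides $q-1$. Then $h:=f^{(q-1)/(k-1)}$ lies in $P_q$ and is homogeneous of degree $(q-1)Q$. By Lemma \ref{lem:frob}(1),
\[
h\equiv c\,(x_1\cdots x_n)^{q-1}\pmod{\m^{[q]}},\qquad c\neq0.
\]
Write $h(y\cdot x)=\sum_\alpha y^\alpha h_\alpha(x)$. Left translations commute with the flows, so each $h_\alpha$ lies in $P_q$.

We have $(y\cdot x)_l=y_l+x_l$ plus terms of ordinary degree at least two. Modulo the ideal generated by all $x_l^q$ and $y_l^q$, the terms of $h(y\cdot x)$ of lowest ordinary degree are therefore
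\[
c\prod_l(y_l+x_l)^{q-1}=c\sum_{\alpha\in B_q}\pm\,y^\alpha\prod_lx_l^{q-1-\alpha_l}.
\]
So the $h_\alpha$ with $\alpha\in B_q$ are linearly independent modulo $\m^{[q]}$. Hence $d(q)=q^n$, and Proposition \ref{prop:one} gives $(*)$.
\end{proof}

\begin{proof}[Proof that $(*)$ implies (4)]
Choose a basis $X_1,\dots,X_m\in S$ of the first layer, and let $s$ be the step.

\emph{Step 1: a multigraded degeneration.} For $\beta\in\N^m$ put $|\beta|:=\sum\beta_i$ and $\omega(\beta):=\sum(s+1)^i\beta_i$. The map $\omega$ is injective on $\{|\beta|\leq s\}$. List the iterated brackets of the $X_i$ of length at most $s$, in nondecreasing order of the value of $\omega$ on their multidegrees. Discard those that are linear combinations of earlier ones. We obtain a basis $Z_1,\dots,Z_n$ of $\g$, with multidegrees $\beta^1,\dots,\beta^n$, which we relabel so that $Z_i=X_i$ for $i\leq m$.

If the structure constant $c_{ab}^l$ of this basis is nonzero, then $|\beta^l|=|\beta^a+\beta^b|$ and $\omega(\beta^l)\leq\omega(\beta^a+\beta^b)$. Define Lie algebras $\g_\eps$ by
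\[
[Z_a,Z_b]_\eps:=\sum_l\eps^{\omega(\beta^a+\beta^b)-\omega(\beta^l)}c_{ab}^lZ_l .
\]
For $\eps\neq0$, the map $Z_l\mapsto\eps^{\omega(\beta^l)}Z_l$ is an isomorphism $\g_\eps\to\g$. It follows that $Z_l$ is the same iterated bracket of the $X_i$ in every $\g_\eps$, and by continuity this includes $\eps=0$. The algebra $\g_0$ is graded by $\N^m$.

The left-invariant fields $X_1,\dots,X_m$ of the $\g_\eps$ define a normalized system on $\mathcal R:=\R[\eps,x_1,\dots,x_n]$, with $X_i\eps=0$. Its integers $a_{ij}$ are those of $\g$. Its fibre at $\eps=0$ is a multigraded system.

\emph{Step 2: the family is full.} Pass to a general reduction over $F=\Fp$, and let $\mathcal P\subseteq\mathcal R$ be its space $P_p$. This is an $F[\eps]$-module, graded by the weights $|\beta^l|$ of the $x_l$. After inverting $\eps$, the family becomes constant, up to rescaling the times. So by $(*)$ the module $\mathcal P$ is free of rank $p^n$.

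Let $\eps_0\in F$. If $(\eps-\eps_0)f\in\mathcal P$, then $f\in\mathcal P$. Hence $\mathcal P$ specializes at $\eps_0$ to a space of dimension $p^n$, contained in the space $P_p$ of the fibre. The fibre is a homogeneous system, so by Lemma \ref{lem:frob}(1) this space maps onto $F[x]/(x_1^p,\dots,x_n^p)$.

The cokernel of $\mathcal P\to\mathcal R/(x_1^p,\dots,x_n^p)$ is thus a finitely generated $F[\eps]$-module whose fibres all vanish, and it is zero. By induction on the degree, $\mathcal P$ generates $\mathcal R$ over $\mathcal R^{[p]}$. So the family is full. Setting $\eps=0$, we see that the system of $\g_0$ is full too.

\emph{Step 3: conclusion.} Apply Lemma \ref{lem:refl} to the family. The field $(\ad X_i)^{a_{ij}}X_j$ does not vanish at $\eps=0$, $x=0$. So $\g_0$ and $\g$ have the same integers $a_{ij}$. By Proposition \ref{prop:roots}, these define a root system with at most $n$ positive roots.

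Let $\mathfrak n$ be the nilradical of a Borel subalgebra of the corresponding split real Lie algebra, so that $\dim\mathfrak n\leq n$. By Serre's theorem, $\mathfrak n$ is presented by its Chevalley generators $E_i$ and the relations $(\ad E_i)^{a_{ij}+1}E_j=0$; see \cite[Theorem 9.11]{Kac}. Hence $E_i\mapsto X_i$ defines a surjection $\mathfrak n\to\g$. Comparing dimensions, it is an isomorphism.

Finally, let $X=\sum c_iX_i\in S$. By $(*)$, in a general reduction the space $P_p$ does not change when $X$ is added to $X_1,\dots,X_m$. For distinct $i,j\leq m$ this space contains $(x_ix_j)^{p-1}$. If $c_ic_j\neq0$, that function has degree $2p-2\geq p$ along $X$, which is impossible. So $X$ is a multiple of one of the $X_i$.
\end{proof}

\section{The case of equality on manifolds}\label{sec:equality}

We use the solutions to map $M$ to a projective variety. By Theorem \ref{thm:carnot}, this variety degenerates to a flag variety, and we conclude by rigidity.

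\begin{proof}[Proof of Theorem \ref{thm:equality}]
Suppose that $\phi$ exists. By Section \ref{sec:flag}, the functions $(\xi/\sigma^{\ell-1})\circ\phi$ form a subspace of $\Pol_\ell(M,S)$ of dimension $\ell^n$. By Theorem \ref{thm:dim} it is the whole space.

Conversely, assume that $\Pol_k:=\Pol_k(M,S)$ has dimension $N=k^n$.

\emph{Step 1: the variety.} Choose a finite subfamily of $S$ that is bracket generating on an open set, and a regular point $x$ for it. Write $\hat P_\ell$ for the solution spaces of the nilpotent approximation at $x$. The initial forms of $\Pol_k$ span a subspace of $\hat P_k$ of dimension $k^n$. So this subspace is $\hat P_k$, and the approximation satisfies (4) of Theorem \ref{thm:carnot}. Let $\B$ be the corresponding flag variety. As in Section \ref{sec:proof3},
\[
\hat A:=\bigoplus_{j\geq0}\hat P_{j(k-1)+1}\cong\bigoplus_{j\geq0}H^0(\B,L^{j(k-1)}),
\]
and this ring is generated in degree $j=1$.

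Choose a basis $f_1=1,f_2,\dots,f_N$ of $\Pol_k$ whose initial forms are a basis of $\hat P_k$. Let $A_j\subseteq\Pol_{j(k-1)+1}$ be spanned by the monomials of degree $j$ in the $f_b$. The initial forms of $A_j$ lie in $\hat P_{j(k-1)+1}$, and they include the monomials of degree $j$ in the $\hat f_b$. Therefore
\begin{equation}\label{eq:Aj}
\dim A_j=\dim\hat P_{j(k-1)+1}=(j(k-1)+1)^n .
\end{equation}

Let $J$ and $\hat J$ be the homogeneous ideals of relations in $\R[z_1,\dots,z_N]$ among the $f_b$ and among the $\hat f_b$. Let $Y\subseteq\mathbb P^{N-1}$ be defined by $J$. Give $z_b$ the weight $\deg\hat f_b$. The part of lowest weight of a homogeneous element of $J$ lies in $\hat J$. By \eqref{eq:Aj} the two ideals have the same Hilbert function, so $\hat J$ is the initial ideal of $J$.

Thus there is a flat projective family over the affine line with special fibre $\B$, whose other fibres are projectively equivalent to $Y$ \cite[Theorem 15.17]{Eis}. The tangent bundle of $\B_\C$ has vanishing first cohomology \cite{Bot}, so all small deformations of $\B_\C$ are trivial \cite{FN}. Line bundles on $\B_\C$ are determined by their Chern classes. Hence $Y_\C\cong\B_\C$, with $\mathcal O(1)$ corresponding to $L^{k-1}$.

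\emph{Step 2: the map.} Let $\phi:=[f_1:\dots:f_N]:M\to Y(\R)$. Fix any $x'\in M$ and a nilpotent approximation at $x'$. By \eqref{eq:Aj} and Proposition \ref{prop:hom}, the initial forms at $x'$ of $A_j$ fill the corresponding solution space. For large $j$, this space contains all the privileged coordinates. Functions whose initial forms are these coordinates have a triangular and invertible Jacobian at $x'$. They are polynomials in the $f_b$, so $\phi$ is an immersion at $x'$. Since $\dim Y=n$, the map $\phi$ is a local diffeomorphism.

\emph{Step 3: the lines.} Let $\gamma$ be a nonconstant integral curve of some $X\in S$. The $f_b\circ\gamma$ are polynomials of degree at most $k-1$, and $f_1=1$. So $\phi\circ\gamma$ extends to a nonconstant real morphism $\mathbb P^1\to Y$, on which $L^{k-1}$ has degree at most $k-1$. Hence $L$ has degree one on it.

The fundamental line bundles have nonnegative degrees, so one of them has degree one and the others have degree zero. The morphism is therefore an isomorphism onto a line. On this line, $z_1$ vanishes only at the parameter value $\infty$, and it does so to order $k-1$.

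Let $m$ be the rank of the root system, which is also the dimension of the first layer of the approximation at $x$. On a neighbourhood $U$ of $x$ there are $m$ pointwise independent fields in $S$. Exactly $m$ lines pass through each point of $Y_\C$, one from each fibration. So all the lines through the points of the Zariski dense set $\phi(U)$ come from integral curves.

In particular, complex conjugation preserves each of the $m$ fibrations. The connected automorphism group of $Y$ is a real form of the adjoint group of $\B_\C$ \cite{Dem}. It has a real Borel subgroup, namely the stabilizer of a real point, and conjugation acts trivially on its Dynkin diagram. So it is split, and $Y\cong\B$ over $\R$.

\emph{Step 4: the section.} Let $D$ be an irreducible component of the divisor of $z_1$ on $\B_\C$. It has positive intersection number with the lines of some fibration. A general such line meets $D$ transversally, and away from the other components. By density, we can take this line to come from an integral curve. Step 3 then shows that $D$ has multiplicity $k-1$.

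So the divisor of $z_1$ is $k-1$ times a real divisor. Since the Picard group has no torsion, the latter is the divisor of a real section $\sigma$ of $L$. As $f_1=1$, the image of $\phi$ lies in $\B_\sigma$. On each line coming from an integral curve, the zero of $\sigma$ is at the parameter value $\infty$. Hence the parametrization is affine.
\end{proof}

\appendix
\section{Examples}\label{sec:examples}

\noindent\textbf{Heisenberg group.} Let $X_1=\partial_1$ and $X_2=\partial_2+x_1\partial_3$ on $\R^3$. This is type $A_2$ in Theorem \ref{thm:carnot}, with $Q=4$. Put $y:=x_3-x_1x_2$, so that $X_2y=0$. The solutions of $X_1^2f=X_2^2f=0$ have the basis
\[
1,\quad x_1,\quad x_2,\quad x_3,\quad x_1x_2,\quad x_1x_3,\quad x_2y,\quad x_3y.
\]
There are $2^3$ of them, and the last has homogeneous degree $4$. The last two are missing from the list in Appendix A of the November 2020 version of \cite{AL}.

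\medskip
\noindent\textbf{The group $\mathrm{SL}(2,\R)$.} Let $S$ consist of the two elementary nilpotent matrices, and let $v,w$ be the columns of a matrix in the group. The flows are $(v,w)\mapsto(v,w+tv)$ and $(v,w)\mapsto(v+tw,w)$. So $\Pol_2$ contains every product of an affine function of $v$ and an affine function of $w$. The only relation among the nine monomials is $v_1w_2-v_2w_1=1$. Hence the dimension is $8$, and equality in Theorem \ref{thm:dim} also occurs on groups that are not nilpotent.

\end{document}
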